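\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{times}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\jj}{\mathbb{J}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\PG}{\mathfrak{G}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Twistor transforms and orthogonal complex structures\\
by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
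\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification (2020):}
53C28, 30G35; 53C55, 31B05}}

\begin{abstract}
Short proofs are given of the two principal theorems of Gentili, Salamon
and Stoppato on slice regular functions and orthogonal complex structures.
The correspondence between regular functions and real holomorphic curves
in the Klein quadric is read off from one formula. The non-existence and
uniqueness theorem for the complement of a parabola is deduced from
properties of harmonic functions, with no algebraic geometry, by an
argument that applies to the complement of any closed set of zero capacity
in $\rr^4$.
\end{abstract}

\section{Introduction}

Complex structures compatible with the Euclidean metric of $\rr^4=\hh$ are
plentiful locally, but they become rigid when the complement of their
domain is small. This rigidity is usually established in the twistor space
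$\cp^3$, by showing that the graph of the structure closes up to an
algebraic surface. We shall obtain it by integrating by parts on $\hh$.

Let $\s$ be the unit sphere of $\Im\hh$. For $I\in\s$ put $L_I=\rr+\rr I$,
and identify $\cc$ with $L_i$. The orthogonal complex structures on the
vector space $\hh$ that induce its standard orientation are the left
multiplications by elements of $\s$.

\begin{defin}
An \emph{orthogonal complex structure} (\emph{OCS}) on an open set
$\Omega\subseteq\hh$ is a $C^1$ map $J\colon\Omega\to\s$ such that the
almost complex structure $X\mapsto JX$ is integrable, that is, has zero
Nijenhuis tensor.
\end{defin}

Apart from the constant maps, the basic example is the structure $\jj$ on
$\hh\setminus\rr$ whose value at $q$ is $I_q=\Im q/|\Im q|$. Extending a
result of Wood \cite{wood}, Salamon and Viaclovsky characterised these
examples as follows.

\begin{thm}[\cite{SV}]\label{SV}
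Let $J$ be an OCS on $\hh\setminus\Lambda$. If $\Lambda$ is closed and
$\mathcal H^1(\Lambda)=0$, then $J$ is conformally equivalent to a
constant structure. If $\Lambda$ is a line or a circle, then $J$ is
conformally equivalent to a constant structure or to $\pm\jj$.
\end{thm}

Gentili, Salamon and Stoppato \cite{GSS} reached other domains by pushing
$\jj$ forward under maps of the following kind, introduced in \cite{GS}.

\begin{defin}
A \emph{symmetric slice domain} is a domain $\Omega\subseteq\hh$ that
meets $\rr$, is invariant under all rotations $q\mapsto Q^{-1}qQ$, and has
connected slice $\Omega_i=\Omega\cap\cc$. A function $f\colon\Omega\to\hh$
is (\emph{slice}) \emph{regular} if, for each $I\in\s$, the function
$f(x+Iy)$ is $C^1$ in $(x,y)$ and is annihilated by
$\partial_x+I\partial_y$.
\end{defin}

Their paper has two principal results, and we prove both in full. The
first \cite[Theorems 5.3 and 5.7]{GSS} lifts a regular function to $\cp^3$
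and thereby identifies regular functions with real holomorphic curves in
an affine part of the Klein quadric. The original proof rests on series
expansions around spheres. Altavilla \cite{alt} extended the result by
means of the stem functions of \cite{GP}, and Liu, Moreno and Shi
\cite{LMS} have restated it in terms of $2\times2$ matrices. In
section~\ref{lifts} we use the same matrices, but define them by a formula
that gives the correspondence in both directions (Theorem~\ref{transform}).
Nothing from the theory of regular functions is assumed.

The second result \cite[Theorem 7.5]{GSS} is the deeper one, and it is
here that the saving is greatest. It says that the complement of a
parabola $\gamma$ is not the maximal domain of any OCS, and that four
explicit structures, defined off $\gamma$ and a solid paraboloid, are
determined by their limit values on the latter. The only proof that we
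know of is the original one. It constructs a quartic surface in $\cp^3$
and finds its singular and discriminant loci, which involves locating the
critical points of a sextic in four variables. It then appeals to Bishop's
extension theorem \cite{bishop} and to Chow's theorem. None of these
ingredients occurs below. Beyond calculus, we need only Weyl's lemma, the
mean value property and the Poincar\'e lemma.

Section~\ref{gluing} writes the integrability equations in divergence
form, which shows that two OCS's that agree along a hyperplane continue
one another analytically. Section~\ref{lee} attaches to an OCS a $1$-form
$\theta$, essentially its Lee form, for which $d\theta$ is anti-self-dual
and $\dv\theta=|\theta|^2$. These local identities are known (see
Remark~\ref{credit}), and are proved here in a few lines. On a compact
surface, the first of them forces $\theta$ to be closed, as Boyer observed
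\cite{boyer}. Our main point, made in section~\ref{small}, is that the
second identity can take the place of compactness. The outcome is a
classification of the OCS's defined off a set of zero capacity
(Theorem~\ref{liouville}), which contains Theorem~\ref{SV} and which we
have not seen elsewhere. The theorem on the parabola
(Theorem~\ref{nonex}) follows in section~\ref{parabola}.

\section{Lifting regular functions}\label{lifts}

Let $\cc$ act on $\hh$ from the left, and identify
$(Z_0,Z_1,Z_2,Z_3)\in\cc^4$ with the pair
$(Z_0+Z_1j,\,Z_2+Z_3j)\in\hh^2$. The twistor projection is
\[ \pi\colon\cp^3\to\hh\cup\{\infty\},\qquad \pi[Q,Q']=Q^{-1}Q'. \]
For $v\in\cc$, let $\ell_v$ be the line $\{[Q,vQ]:Q\ne0\}$. Given a
symmetric slice domain $\Omega$, let $V$ be the part of $\Omega_i$ above
the real axis. The lines $\ell_v$ with $v\in V$ fill an open subset
$\sO\cong\cp^1\times V$ of the quadric $Z_0Z_3=Z_1Z_2$, and
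$\pi(\sO)=\Omega\setminus\rr$.

The lines of $\cp^3$ are the points of the Klein quadric, on which left
multiplication by $j$ induces a real structure $\sigma$. The lines that
miss $\pi^{-1}(\infty)$ are the graphs $\{[Q,M(Q)]:Q\ne0\}$ of the
$\cc$-linear maps $M\colon\hh\to\hh$. They form a standard affine chart
$\mathcal U$, given by $\zeta_6\ne0$ in the Pl\"ucker coordinates of
\cite{GSS}. A holomorphic curve $G\colon\Omega_i\to\mathcal U$ is thus a
holomorphic family $(M_v)$ of such maps. It is called \emph{real} if
$G(\bar v)=\sigma(G(v))$, that is, if
\begin{equation}\label{real}
 M_{\bar v}(jQ)=jM_v(Q).
\end{equation}

\begin{thm}\label{transform}
Let $\Omega$ be a symmetric slice domain. The formula
\begin{equation}\label{key}
 M_v(Q)=Q\,f(Q^{-1}vQ),\qquad v\in\Omega_i,\quad Q\ne0,
\end{equation}
defines a bijection between regular functions $f\colon\Omega\to\hh$ and
real holomorphic curves $G\colon\Omega_i\to\mathcal U$. The map
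$F[Q,vQ]=[Q,M_v(Q)]$ is holomorphic on $\sO$ and satisfies
$\pi\circ F=f\circ\pi$, and $G$ is the holomorphic extension to $\Omega_i$
of the twistor transform $v\mapsto F(\ell_v)$. If $f=g+hj$ on $\Omega_i$
with $g,h$ complex valued, then
\begin{equation}\label{F}
 F[1,u,v,uv]=\big[1,\ u,\ g(v)-u\hat h(v),\ h(v)+u\hat g(v)\big],
\end{equation}
where $\hat g(v)=\overline{g(\bar v)}$ and
$\hat h(v)=\overline{h(\bar v)}$.
\end{thm}

\begin{proof}
Every $I\in\s$ has the form $Q^{-1}iQ$, and then $Q^{-1}(x+iy)Q=x+Iy$ and
$(\partial_x+i\partial_y)Q=Q(\partial_x+I\partial_y)$. So $f$ is regular
exactly when the right-hand side of \eqref{key} is holomorphic in $v$ for
each $Q$.

Let $f$ be regular, and define $M_v$ by \eqref{key} and $M_v(0)=0$. For
real $v$, the map $M_v(Q)=Qf(v)$ is $\cc$-linear. Hence, for $a\in\cc$,
the holomorphic function
\[ v\mapsto M_v(aQ+Q')-aM_v(Q)-M_v(Q') \]
vanishes on a real interval, and so on all of $\Omega_i$. Thus every $M_v$
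is $\cc$-linear. Condition \eqref{real} holds because $j^{-1}\bar vj=v$.

Conversely, let $(M_v)$ be a real holomorphic curve. Each point of
$\Omega$ has the form $Q^{-1}vQ$, and \eqref{key} forces $f$ to take the
value $Q^{-1}M_v(Q)$ there. To see that this is consistent, let $(v',SQ)$
represent the same point, with $S=a+bj$. Then $v'S=Sv$, so $v'=v$ unless
$a=0$, and $v'=\bar v$ unless $b=0$. By \eqref{real},
\[ M_{v'}(SQ)=aM_v(Q)+bM_{\bar v}(jQ)=SM_v(Q), \]
as needed. The function $f$ is regular by the first paragraph.

The map $F$ is holomorphic and sends $\ell_v$ to $G(v)$ by construction,
and $\pi\circ F=f\circ\pi$ restates \eqref{key}. Finally, \eqref{F}
follows from $M_v(1+uj)=f(v)+ujf(\bar v)$.
\end{proof}

\begin{rem}
The linearity of $M_v$ is a form of the representation formula of
\cite{CGSS}, and continuation from the real axis is the usual way of
proving that formula.
\end{rem}

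\section{Integrability and gluing}\label{gluing}

Write $q=z+wj$ with $z,w\in\cc$. Wherever a map $J\colon\Omega\to\s$
differs from $-i$, it has a stereographic coordinate $u\in\cc$, defined by
\[ J=Q^{-1}iQ=\frac{(1-|u|^2)i+2uk}{1+|u|^2},\qquad Q=1+uj. \]
We first recall a standard criterion, cf.~\cite[section 2]{SV}.

\begin{prop}\label{criterion}
A $C^1$ map $J\colon\Omega\to\s$ is an OCS if and only if
\begin{equation}\label{hol}
 dJ(JX)=J\,dJ(X)\qquad\text{for all }X\in\hh.
\end{equation}
Where $J\ne-i$, this is equivalent to
\begin{equation}\label{burgers}
 u_{\bar z}=\tfrac12(u^2)_w,\qquad u_{\bar w}=-\tfrac12(u^2)_z.
\end{equation}
\end{prop}

\begin{proof}
Integrability and \eqref{hol} are local conditions, unchanged when $J$ is
replaced by $-J$, so we may assume that $J\ne-i$. Since $QJ=iQ$, the
$(1,0)$-forms are spanned by the complex components
\[ \alpha=dz-u\,d\bar w,\qquad \beta=dw+u\,d\bar z \]
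of $Q\,dq$. Integrability means that $d\alpha=-du\wedge d\bar w$ and
$d\beta=du\wedge d\bar z$ vanish modulo $\alpha,\beta$. As
$\alpha,\beta,d\bar z,d\bar w$ form a coframe, this says that $du$ has
type $(1,0)$, or equivalently that $du=u_z\alpha+u_w\beta$. That is
\eqref{burgers}. It is also \eqref{hol}, because
$dJ=Q^{-1}[\,i,\,dQ\,Q^{-1}]\,Q=2|Q|^{-2}Q^{-1}du\,k\,Q$.
\end{proof}

For instance, $d\jj(X)$ is the component of $X/|\Im q|$ orthogonal to
$L_{I_q}$, so $\jj$ satisfies \eqref{hol}. The fact that $u$ is harmonic
goes back to Wood \cite{wood}. The divergence form of \eqref{burgers}
makes it available for solutions that are merely continuous.

\begin{prop}\label{glue}
Let $J\colon\Omega\to\s$ be continuous, and suppose that it is an OCS
outside a real hyperplane. Then $J$ is real analytic on $\Omega$. In
particular, every OCS is real analytic.
\end{prop}

\begin{proof}
Again we work locally and assume that $J\ne-i$. Multiply each equation in
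\eqref{burgers} by a test function, and integrate by parts over the points
at distance more than $\varepsilon$ from the hyperplane. The boundary
terms from the two sides involve $u$ but not its derivatives, so they
cancel as $\varepsilon\to0$. Thus \eqref{burgers} holds across the
hyperplane in the sense of distributions, and
\[ \tfrac14\Delta u=u_{\bar zz}+u_{\bar ww}
   =\tfrac12(u^2)_{wz}-\tfrac12(u^2)_{zw}=0. \]
By Weyl's lemma, $u$ is a harmonic function, hence real analytic.
\end{proof}

\section{The Lee form}\label{lee}

Let $J$ be an OCS on $\Omega$. Write $\langle X,Y\rangle=\Re(X\bar Y)$,
and let $X^\perp$ be the component of $X$ in the plane
$L_J^\perp=T_J\s$. At each point, the real linear maps $\hh\to L_J^\perp$
that commute with left multiplication by $J$ form a space of real
dimension $4$. It contains $X\mapsto(Xc)^\perp$ for every $c\in\hh$, and
this map is non-zero when $c\ne0$. By counting dimensions, \eqref{hol}
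gives a unique smooth $c\colon\Omega\to\hh$ with $dJ(X)=(Xc)^\perp$. In
other words,
\begin{equation}\label{first}
 dJ(X)+\theta(X)J=\Im(Xc),\qquad\text{where}\quad
 \theta(X)=\langle Xc,J\rangle.
\end{equation}
For the structure $\jj$, one finds $c=1/|\Im q|$ and
$\theta=d\log|\Im q|$. The next two results come from differentiating
\eqref{first}.

\begin{prop}\label{riccati}
The form $d\theta$ is anti-self-dual, and $\dv\theta=|\theta|^2$.
\end{prop}

\begin{proof}
Put $\tau=dc+\theta c$. By \eqref{first}, the symmetry of the second
derivatives of $J$ reads
\begin{equation}\label{second}
 d\theta(X,Y)\,J=\Im\big(Y\tau(X)-X\tau(Y)\big).
\end{equation}
Let $(e_m)$ be the basis $1,i,j,k$, and set $r=\sum e_m\tau(e_m)$. Left
multiplication by $\xi\in\Im\hh$ is skew-symmetric, so
$\sum e_m\tau(\xi e_m)=-\xi r$. Summing \eqref{second} over the pairs
$(X,Y)=(e_m,\xi e_m)$ therefore gives
\[ \Big(\sum d\theta(e_m,\xi e_m)\Big)J=2\Im(\xi r). \]
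It follows that $(\Im\hh)r$ lies in the plane $L_J$, which is possible
only if $r=0$. Hence $\sum d\theta(e_m,\xi e_m)=0$. For $\xi=i$ this is
$d\theta(1,i)+d\theta(j,k)=0$, and $\xi=j,k$ give the other two equations
of anti-self-duality.

The vectors $e_mc$ are orthogonal and have length $|c|$. Consequently
$|\theta|^2=|c|^2$ and $\sum|(e_mc)^\perp|^2=2|c|^2$, and
\[
 \dv\theta=\sum\langle e_m\,dc(e_m),J\rangle
           +\sum\langle e_mc,\,dJ(e_m)\rangle
 =\big(\langle r,J\rangle-|\theta|^2\big)+2|c|^2=|\theta|^2.\qedhere
\]
\end{proof}

\begin{prop}\label{quadratic}
If $\Omega$ is connected and $\theta=d\varphi$, then $P=e^\varphi J$ has
the form
\begin{equation}\label{P}
 P(q)=\tfrac12\,qC\bar q+\Im(qB)+A
\end{equation}
for constants $A,C\in\Im\hh$ and $B\in\hh$.
\end{prop}

\begin{proof}
With $a=e^\varphi c$, equation \eqref{first} becomes $dP(X)=\Im(Xa)$, and
\eqref{second} says that $Y\,da(X)-X\,da(Y)$ is real. Let
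$C=C_0+C_1i+C_2j+C_3k$ be the function $da(1)$. Taking $Y=1$ gives
$da(X)=XC+\lambda(X)$, where $\lambda$ is a real $1$-form with
$\lambda(1)=0$. Taking $(X,Y)=(i,j)$ then gives
\[ \lambda(i)j-\lambda(j)i=2\Im(kC)=2(C_0k+C_1j-C_2i). \]
From this and its cyclic permutations, $C$ is imaginary and
$\lambda(X)=2\langle X,C\rangle=C\bar X-XC$. Thus $da(X)=C\bar X$.

The symmetry of the second derivatives of $a$ now yields
$dC(X)=dC(1)\bar X$. For $X=dC(1)$, the left-hand side is imaginary and
the right-hand side is $|dC(1)|^2$. So $dC(1)=0$, and $C$ is constant.
Integrating, we obtain first $a=C\bar q+B$ and then \eqref{P}.
\end{proof}

\begin{rem}\label{credit}
Up to a constant factor, $\theta$ is the Lee form of $J$.
Proposition~\ref{riccati} is the flat case of known curvature identities
for Hermitian surfaces; see \cite{vaisman,boyer}. The equation
$dP(X)=\Im(Xa)$ is the twistor equation for a self-dual $2$-form, whose
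link with conformally K\"ahler metrics is found in Pontecorvo's paper
\cite{pontecorvo}.
\end{rem}

\section{Removing a small set}\label{small}

We use the following form of the condition that a set have vanishing
$2$-capacity.

\begin{defin}
A closed set $\Lambda\subset\hh$ has \emph{zero capacity} if there are
smooth functions $\eta_n\colon\hh\to[0,1]$, each vanishing near $\Lambda$,
such that $\eta_n\to1$ almost everywhere and $d\eta_n\to0$ in
$L^2_{\rm loc}(\hh)$.
\end{defin}

Such a set has measure zero, and its complement is connected. Indeed, if
$U$ is a component of the complement and $\chi$ is a test function on
$\hh$, then $\int_U\nabla\chi=\lim\int_U\nabla(\eta_n\chi)=0$, so the
indicator function of $U$ is constant almost everywhere.

\begin{exa}\label{cap}
The parabola $\gamma=\{t^2+it:t\in\rr\}$ is the zero set of
\[ \Phi(x_0+ix_1+jx_2+kx_3)=(x_0-x_1^2,\ x_2,\ x_3). \]
Put $\eta_n=\eta(n\Phi)$, where $\eta\colon\rr^3\to[0,1]$ is smooth,
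vanishes near $0$ and equals $1$ outside the unit ball. On a compact set,
$|d\eta_n|^2$ is $O(n^2)$ and is supported in a region of volume
$O(n^{-3})$. So $\gamma$ has zero capacity.
\end{exa}

\begin{thm}\label{liouville}
Let $J$ be an OCS on $\Omega=\hh\setminus\Lambda$, where $\Lambda$ is
closed and has zero capacity. Then $J=P/|P|$ for a polynomial \eqref{P}
with no zeros in $\Omega$.
\end{thm}

\begin{proof}
By Proposition~\ref{quadratic}, it suffices to show that $\theta$ is
exact.

We begin by estimating its $L^2$ norm. If $\chi$ is a real test function
on $\Omega$, then
\[ \|\chi\theta\|^2=\int\chi^2\dv\theta
   =-2\int\chi\langle d\chi,\theta\rangle
   \le2\,\|\chi\theta\|\,\|d\chi\|, \]
so $\|\chi\theta\|\le2\|d\chi\|$. Applying this to $\eta_n\chi$ and using
Fatou's lemma, we get the same inequality for all test functions $\chi$ on
$\hh$. Translates and dilates of one bump function now give
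\begin{equation}\label{growth}
 \int_{|q-p|<R}|\theta|^2\le\mathrm{const}\cdot R^2,
 \qquad p\in\hh,\quad R>0.
\end{equation}

In particular $\theta\in L^2_{\rm loc}(\hh)$, and $d\theta$ is defined on
all of $\hh$ as a distribution. It is still anti-self-dual. For if $\psi$
is a self-dual test $2$-form on $\hh$, then $\eta_n\psi$ is one on
$\Omega$, and
\[ 0=\int\theta\wedge d(\eta_n\psi)
    =\int\eta_n\,\theta\wedge d\psi+\int\theta\wedge d\eta_n\wedge\psi
    \ \longrightarrow\ \int\theta\wedge d\psi. \]
Being closed and anti-self-dual, $d\theta$ is also coclosed. By Weyl's
lemma, its coefficients are harmonic functions on $\hh$.

Let $\rho$ be a radial test function on the unit ball with integral $1$,
and put $\rho_R(q)=R^{-4}\rho(q/R)$. The mean value property says that
$d\theta$ equals its convolution with $\rho_R$. Moving the derivative onto
$\rho_R$, and using the Cauchy--Schwarz inequality and \eqref{growth}, we
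find
\[ |d\theta(p)|\le\mathrm{const}\cdot R^{-5}\int_{|q-p|<R}|\theta|
   \le\mathrm{const}\cdot R^{-2}. \]
Letting $R\to\infty$ shows that $d\theta=0$ on $\hh$. By the Poincar\'e
lemma for distributions, $\theta=d\varphi$, and $\varphi$ is smooth on
$\Omega$ because $\theta$ is.
\end{proof}

\begin{cor}\label{extend}
In this situation, $J$ extends to an OCS on $\hh\setminus Z$, where
$Z\subseteq\Lambda$ is empty, a point, a straight line or a round circle.
\end{cor}

\begin{proof}
Let $Z$ be the zero set of $P$. As $\Omega$ is dense, $P/|P|$ satisfies
\eqref{hol} on $\hh\setminus Z$. If $C=0$, then $Z$ is empty or a line
according as $B$ is zero or not. If $C\ne0$, define $q_0$ by
$C\bar q_0=B$, so that $P$ differs by a constant from
$\frac12(q+q_0)C(\bar q+\bar q_0)$. Then $Z$ is a translate of a fibre of
the Hopf map $q\mapsto qC\bar q$, hence a point or a circle.
\end{proof}

\begin{rem}
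If $C=0$, then $P/|P|$ is constant or is the pull-back of $\jj$ by the
similarity $q\mapsto qB+A$. If $C\ne0$, a translation puts a zero of $P$
at the origin, making $A=0$. The inversion $q\mapsto q^{-1}$ then replaces
$P$ by $qP(q^{-1})\bar q=\frac12C-\Im(q\bar B)$, and we are back in the
first case. So $J$ is always conformally equivalent to a constant
structure or to $\jj$. Closed sets of locally finite $\mathcal H^2$
measure have zero capacity \cite[\S4.7.2]{EG}, and both parts of
Theorem~\ref{SV} follow.
\end{rem}

\section{The complement of a parabola}\label{parabola}

From now on $f(q)=q^2+qi$, so that $\gamma=f(\rr)$. Let $\hh^\pm$ be the
half-spaces $\pm\Re q>0$, and consider the solid paraboloid
\[ \PG=\big\{p_0+Wj:\ p_0\in\rr,\ W\in\cc,\ p_0\le\tfrac14-|W|^2\big\}. \]
To keep the paper self-contained, we verify the facts from
\cite[sections 4 and 6]{GSS} that underlie the statement of the theorem.

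\begin{prop}\label{halves}
The map $f$ sends $\Im\hh$ into $\PG$, and sends each of $\hh^\pm$
bijectively onto $\hh\setminus\PG$. It is a local diffeomorphism outside
the plane $-\frac12i+\cc j$. If $\psi$ is a smooth local inverse of $f$
with values in $\hh\setminus\rr$, then $I_\psi\colon p\mapsto I_{\psi(p)}$
is the push-forward of $\jj$, and is an OCS.
\end{prop}

\begin{proof}
Write $q=x+iy+wj$ and $p=p_0+ip_1+Wj$, with $w,W$ complex and the other
coefficients real. The equation $f(q)=p$ reads
\begin{equation}\label{solve}
 p_0=\tfrac14+x^2-(y+\tfrac12)^2-|w|^2,\qquad
 p_1=x(2y+1),\qquad W=(2x-i)w.
\end{equation}
If $x=0$, then $p\in\PG$. If $x\ne0$, the last two equations determine $y$
and $w$, and the first becomes
\[ p_0=\frac14+x^2-\frac{p_1^2}{4x^2}-\frac{|W|^2}{1+4x^2}. \]
As $x^2$ runs over $(0,\infty)$, the right-hand side increases strictly to
$+\infty$. It starts from $-\infty$ if $p_1\ne0$, and from
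$\frac14-|W|^2$ if $p_1=0$. So there is one solution $x^2>0$ when
$p\notin\PG$, and there is none when $p\in\PG$.

If $df(X)=qX+X(q+i)$ vanishes for some $X\ne0$, then $q$ and $-(q+i)$ have
the same real part and the same norm, whence $x=0$ and $y=-\frac12$.
Lastly, $df$ commutes with left multiplication by $I_q$, which proves the
final assertion.
\end{proof}

The inverses of $f|_{\hh^+}$ and $f|_{\hh^-}$ therefore define OCS's
$\jj^+$ and $\jj^-$ on $\hh\setminus(\gamma\cup\PG)$. This open set is
connected, since it is obtained by deleting a smooth curve from the domain
$\hh\setminus\PG\cong\hh^+$.

\begin{thm}\label{nonex}\mbox{}
\begin{enumerate}
\item Every OCS on $\hh\setminus\gamma$ extends to $\hh$ with at most one
point removed. In particular, no OCS has $\hh\setminus\gamma$ as its
maximal domain.
\item Let $J$ be an OCS on $\hh\setminus(\gamma\cup\PG)$. Suppose that, at
each $p\in\PG$, every limit point of $J$ is a limit point at $p$ of one of
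$\pm\jj^+,\pm\jj^-$. Then $J$ is one of these four structures.
\end{enumerate}
\end{thm}

\begin{proof}
1. This follows from Example~\ref{cap} and Corollary~\ref{extend}, because
a parabola contains no line and no circle.

\smallskip
2. We work near $p_*=-1-k$. Any small ball $U$ centred at $p_*$ misses
$\gamma$, and $\PG$ cuts it along the hyperplane $p_1=0$ into two open
half-balls $U^+$ and $U^-$. By \eqref{solve}, $f^{-1}(p_*)=\{j,\,j-i\}$.
The map $f$ is proper and is a local diffeomorphism at these two points.
So, for small $U$, the set $f^{-1}(U)$ is the union of the images of two
smooth inverses $\psi_1,\psi_2\colon U\to\hh\setminus\rr$.

Denote the OCS's $\pm I_{\psi_1},\pm I_{\psi_2}$ on $U$ by
$J_1,\dots,J_4$. On each half-ball, one of $\psi_1,\psi_2$ takes values in
$\hh^+$ and the other in $\hh^-$, so there the $J_m$ are
$\pm\jj^+,\pm\jj^-$ in some order. The hypothesis thus says that the limit
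points of $J$ at any $p\in U\cap\PG$ are among the $J_m(p)$.

The four values $J_m(p_*)$, namely $\pm j$ and $\pm(j-i)/\sqrt2$, have
pairwise disjoint closed neighbourhoods $N_m$ in $\s$. Since $\s$ is
compact, we can shrink $U$ so that $J(U^+)\subseteq\bigcup N_m$, and also
$J_m(U)\subseteq N_m$ for each $m$. Being connected, $J(U^+)$ lies in a
single $N_m$. At each $p\in U\cap\PG$, the only possible limit point of
$J|_{U^+}$ is then $J_m(p)$. Hence the map equal to $J$ on $U^+$ and to
$J_m$ on $U\setminus U^+$ is continuous.

By Proposition~\ref{glue}, this map and $J_m$ are both real analytic. They
agree on $U^-$, and so on $U$. Thus $J$ coincides on $U^+$ with one of
$\pm\jj^+,\pm\jj^-$, and by analyticity it does so on the whole of the
connected set $\hh\setminus(\gamma\cup\PG)$.
\end{proof}

In conclusion, the two parts of Theorem~\ref{nonex} hold for different
reasons. The first is global, and uses nothing about $\gamma$ except that
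it has zero capacity and contains no line or circle. The second is local:
the limit values of $J$ are needed only on one side of an arbitrarily
small piece of $\PG$ around $p_*$.

\end{document}
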